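\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\widehat{\mathcal M}_{m\times n}}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathbb O}
\newcommand{\s}{{\bf s}}
\newcommand{\te}{\widetilde e}
\newcommand{\tf}{\widetilde f}
\newcommand{\sw}{{\tt sw}}
\newcommand{\lene}{\le_{\tt ne}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{A direct proof of the affine RSK correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
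Kwon and Lee extended the affine matrix-ball construction of Chmutov, Pylyavskyy and Yudovina to a bijection between periodic matrices and pairs of tableaux, and showed that it commutes with two families of Kashiwara operators. We give short proofs of both theorems. We do not assume the case of affine permutations, and we quote only Dilworth's theorem and the signature rule. The main point is that the choice of the southwest channel numbering and the dominance condition both express the absence of one and the same periodic path.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence \cite{Kn} encodes a matrix of non-negative integers by two semistandard tableaux of one shape. It can be computed by the matrix-ball construction \cite{Vi,Ful}, and it carries the row and column crystal operators on matrices to the operators on the two tableaux \cite{La,vL}.

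Shi \cite{Shi} attached a pair of tabloids to an affine permutation. Chmutov, Pylyavskyy and Yudovina \cite{CPY} refined this map to a bijection by an affine matrix-ball construction, which also records an integer vector subject to a dominance condition. Kwon and Lee \cite{KL} extended the construction to the set $\M$ of matrices of period $(m,n)$. Their two main theorems state that it gives a bijection
\[
\kappa:\ \M\longrightarrow\bigsqcup_\la CSST_{[m]}(\la)\times\B_n(\la),
\]
and that $\kappa$ commutes with the Kashiwara operators of types $A_{m-1}$ and $A^{(1)}_{n-1}$. They reduce the first theorem by standardization to affine permutations, where it rests on \cite[Theorems 5.1, 5.11, 5.12]{CPY} and \cite[Theorem 5.10]{CLP}. They prove the second by following zig-zags, channels and numberings through the action of an operator, case by case.

In this paper we prove both theorems from the definitions, for the same map $\kappa$ and for all $m,n$. One step of the construction takes a matrix with a proper numbering to a smaller matrix and a stream. If the numbering is kept as part of the data, then this step is reversible for an elementary reason. The difficulty is to match the particular numbering used in $\kappa$ with the dominance condition. We do so by means of a periodic path, which we call a \emph{wall}, and which depends only on the set of rows occupied by each level of the numbering. These sets can be read either before or after the step. Read before, the absence of a wall says that the numbering is the southwest channel numbering. Read after, it says that the output is dominant and determines the numbering.

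For the crystal theorem we replace a numbering by its height function. A Kashiwara operator changes this function along one periodic family of lines, by a local rule. The southwest numbering has the smallest height function, and it follows formally that the operator preserves it.

Several ingredients are not new. Streams, channels, proper numberings, the poset of Lemma \ref{lem:bound} and the backward numbering of Lemma \ref{lem:anchor} come from \cite{CPY}. The cells at infinity and the reduction of the crystal theorem to one step come from \cite[Section 6]{KL}. Longest path formulas such as \eqref{eq:dC} are standard in max-plus algebra \cite{BCOQ}, and so are non-crossing arguments for extreme paths in last passage percolation. The recursion for height functions is the first row of a growth diagram \cite{Fo}, and Lemma \ref{lem:R} is a rank one relative of the combinatorial $R$-matrix \cite{NY}. To our knowledge, the wall criterion and the resulting proofs are new.

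There are other bijections of this kind. Imamura, Mucciconi and Sasamoto \cite{IMS} obtain one from the skew RSK dynamics. Huang and Zhang \cite{HZ} obtain one for affine permutations from growth diagrams, with an analysis that they find simpler than that of \cite{CPY}. These maps are defined differently from $\kappa$, and the comparison of weights in \cite{Zh} takes the bijectivity of the matrix-ball construction from \cite{CPY}. We do not revisit the remaining topics of \cite{KL}, namely the dual correspondence and the identification of $\B_n(\la)$ with the crystal of an extremal weight module.

Section \ref{sec:prel} constructs the southwest channel numbering. Sections \ref{sec:rsk} and \ref{sec:crystal} define $\kappa$ and the operators and state the two theorems, which are proved in Sections \ref{sec:pf1} and \ref{sec:pf2}.

\section{Preliminaries}\label{sec:prel}

\subsection{Generalized affine permutations}
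Fix $m,n\ge1$. A \emph{cell} is a point $c=(i,j)\in\Z^2$. Its row $i=\row c$ increases to the south and its column $j=\col c$ to the east. Put $\tau(i,j)=(i+m,j+n)$. Let $\M$ be the set of $\tau$-invariant matrices $A:\Z^2\to\Z_{\ge0}$ whose support $\supp A$ consists of finitely many $\tau$-orbits. We write $|A|$ for the sum of the entries over representatives of the orbits, and $\OO$ for the zero matrix.

For $c=(i,j)$ and $c'=(i',j')$ we write
\[
c\prec c'\ \text{ if }\ i<i',\ j<j';\qquad
c\le c'\ \text{ if }\ i\le i',\ j\le j';\qquad
c\lene c'\ \text{ if }\ i\ge i',\ j\le j'.
\]
In the last case $c$ is \emph{weakly southwest} of $c'$. Any two cells are comparable under exactly one of $\prec$ and $\lene$. Chains and antichains of cells refer to $\prec$. Thus an antichain is totally ordered by $\lene$, from southwest to northeast.

\subsection{Streams and channels}
A \emph{stream} of \emph{flow} $\ell\ge1$ is a chain $\s=(c_k)_{k\in\Z}$ with $c_k\prec c_{k+1}$ and $\tau c_k=c_{k+\ell}$. Streams which differ by a shift of the index are identified unless an indexing is specified. An indexed stream with $c_k=(a_k,b_k)$ is determined by its \emph{counting functions}
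\[
\alpha(i)=\max\{k: a_k\le i\},\qquad \beta(j)=\max\{k: b_k\le j\}.
\]
The \emph{width} of $A$ is the largest flow of a stream in $\supp A$, and a stream in $\supp A$ of that flow is a \emph{channel}. The width of $\OO$ is $0$.

\begin{lem}\label{lem:bound}
If $A$ has width $\ell$, there is a constant $K$ such that every chain in $\supp A$ from row $i$ to row $i'$ has at most $\ell(i'-i)/m+K$ steps.
\end{lem}
\begin{proof}
Order the orbits in $\supp A$ by putting $O\le O'$ if $c\lene c'$ for some $c\in O$ and $c'\in O'$. This is antisymmetric, since $mj-ni$ is $\tau$-invariant and strictly increasing for $\lene$. A non-empty set of orbits is pairwise incomparable exactly when its union is a stream. Dilworth's theorem \cite{Di} says that a finite poset with at most $\ell$ pairwise incomparable elements is a union of $\ell$ totally ordered subsets. Each of these lifts to a finite antichain of cells, so $\supp A$ is covered by the translates of $\ell$ finite antichains. A chain meets each translate at most once, and only $(i'-i)/m+O(1)$ translates of each antichain meet the rows from $i$ to $i'$.
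\end{proof}

\subsection{Proper numberings}
Let $A\ne\OO$. A \emph{numbering} of \emph{period} $\ell\ge1$ is a map $d:\supp A\to\Z$ with $d(\tau c)=d(c)+\ell$. It is \emph{monotone} if $c\prec c'$ implies $d(c)<d(c')$. Its \emph{levels} $L_k=d^{-1}(k)$ are then finite antichains. A step $c\prec c'$ is \emph{tight} if $d(c')=d(c)+1$, and a chain is tight if all its steps are. For a monotone numbering of period $\ell$, every stream in $\supp A$ has flow at most $\ell$, and those of flow $\ell$ are tight. A monotone numbering is \emph{proper} if each cell has a tight predecessor.

Let $C=(c_k)$ be a channel, of flow $\ell$. Its \emph{channel numbering} is
\begin{equation}\label{eq:dC}
d^C(c)=\max\{\,k+r:\ \text{some chain in $\supp A$ with $r\ge0$ steps leads from $c_k$ to $c$}\,\}.
\end{equation}
The maximum exists by Lemma \ref{lem:bound}, since $k-\ell\row(c_k)/m$ is bounded. Clearly $d^C$ is monotone of period $\ell$, so $d^C(c_k)-k$ is constant. The constant is $0$, because an optimal chain must start at a cell with $d^C(c_k)=k$. Optimal chains are tight and can be prolonged backwards along $C$, so $d^C$ is proper. If $d$ is any monotone numbering with $d=d^C$ on $C$, then \eqref{eq:dC} gives
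\begin{equation}\label{eq:min}
d(c)\ge d^C(c),\quad\text{with equality if and only if a $d$-tight chain leads from $C$ to $c$.}
\end{equation}

\subsection{The southwest channel}
Let $(L_k)_{k\in\Z}$ be non-empty finite antichains with $\tau L_k=L_{k+\ell}$, and fix $\epsilon=\pm1$. Suppose that maps $\phi:L_k\to L_{k+\epsilon}$ preserve $\lene$ and commute with $\tau$. A \emph{cycle} of $\phi$ is a sequence $c_k\in L_k$ with $\tau c_k=c_{k+\ell}$ and $\phi(c_k)=c_{k+\epsilon}$.

\begin{lem}\label{lem:cycle}
Every orbit of $\phi$ eventually follows a cycle. Distinct cycles are disjoint, and one of them is southwest of the other on every level.
\end{lem}
\begin{proof}
The map $\tau^{-\epsilon}\phi^\ell$ is an order-preserving self-map of the finite totally ordered set $L_k$. So the iterates of a point form a monotone sequence, which becomes constant. An equality or inequality between two cycles propagates from one level to the next, and hence by periodicity to all levels.
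\end{proof}

Let $d$ be proper. For $c\in L_{k+1}$, let $\pi(c)$ be the southwesternmost cell of $L_k$ whose row is less than $\row c$. The tight predecessors of $c$ are among the candidates, and $\pi(c)$ has the least column. So $\pi(c)$ is the southwesternmost tight predecessor of $c$. The map $\pi$ preserves $\lene$ and commutes with $\tau$. Consequently, comparing cells on the same level,
\begin{equation}\label{eq:pi}
\text{a $\pi$-orbit which starts weakly southwest of a tight chain stays so.}
\end{equation}

\begin{lem}\label{lem:sw}
There is a unique channel $C^\sw$ each of whose cells is weakly southwest of some cell of every channel. For any proper numbering $d$, the following hold.
\begin{itemize}
\item[(1)] The period of $d$ is the width of $A$, and $C^\sw$ is the southwesternmost cycle of $\pi$.
\item[(2)] The set $S$ of cells reached from $C^\sw$ by tight chains is the set of cells whose $\pi$-orbit meets $C^\sw$. Each $S\cap L_k$ is a non-empty initial segment of $(L_k,\lene)$.
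\end{itemize}
\end{lem}
\begin{proof}
Let $d$ be proper of period $\ell$, and let $C$ be the southwesternmost cycle of $\pi$. It is a stream of flow $\ell$, so $\ell$ is the width and all channels are tight. By \eqref{eq:pi}, the orbit of a cell of a channel $C'$ ends in a cycle weakly southwest of $C'$. Hence $C$ is weakly southwest of $C'$ on every level. Uniqueness holds because $c\lene c'\lene c''$, with $c$ and $c''$ in one stream, forces $c=c'=c''$. This proves the first assertion and (1).

If $c$ is weakly southwest of a cell of $S$ on its level, then by \eqref{eq:pi} its orbit ends in a cycle weakly southwest of $C$, which must be $C$. Conversely, an orbit read backwards is a tight chain. This gives (2).
\end{proof}

The \emph{southwest channel numbering} $d^\sw_A$ is the channel numbering of $C^\sw$. It is defined up to an additive constant.

\section{Affine RSK correspondence}\label{sec:rsk}

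\subsection{Matrix-ball construction}
Let $d$ be a proper numbering of $A\neq\OO$, of period $\ell$. List $L_k$ from southwest to northeast, repeating each cell $c$ exactly $A(c)$ times:
\begin{equation}\label{eq:L}
(i_1,j_1),\dots,(i_p,j_p),\qquad i_1\ge\dots\ge i_p,\quad j_1\le\dots\le j_p.
\end{equation}
Put $(a_k,b_k)=(i_p,j_1)$. Since $d$ is proper, these cells form an indexed stream $\s$ of flow $\ell$, with counting functions
\begin{equation}\label{eq:ab}
\alpha(i)=\max\{d(c):\row c\le i\},\qquad\beta(j)=\max\{d(c):\col c\le j\}.
\end{equation}
Let $B\in\M$ count the cells $(i_1,j_2),\dots,(i_{p-1},j_p)$ over all levels, so that $|B|=|A|-\ell$. We call $(B,\s)$ the \emph{output} of $(A,d)$.

This agrees with the description by zig-zags in \cite{KL}. Let $U_k$ be the set of cells $c$ such that $c'\le c$ for some $c'\in L_k$. Its northwest border is the $k$-th zig-zag. The indices $r$ with $(i_r,j_r)\le c$ form an interval, so the indicator function of $U_k$ is
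\[
\chi_k(c)=\#\{r\le p:(i_r,j_r)\le c\}-\#\{r<p:(i_r,j_{r+1})\le c\}.
\]
Writing $\Delta\chi(i,j)=\chi(i,j)-\chi(i-1,j)-\chi(i,j-1)+\chi(i-1,j-1)$, we obtain
\begin{equation}\label{eq:Delta}
B=A-\sum_k\Delta\chi_k .
\end{equation}
Here $\Delta\chi_k$ is $1$ at the inner corners of the zig-zag, $-1$ at its outer corners, and $0$ elsewhere.

For $d=d^\sw_A$ we denote the output by $(A^\flat,\s(A))$. Repeating the step until we reach $\OO$, we get the \emph{streams of $A$}:
\[
\s^{(1)}=\s(A),\quad \s^{(2)}=\s(A^\flat),\quad\dots,\quad\s^{(q)}.
\]
For $A=\OO$ this sequence is empty.

\subsection{Offsets and tableaux}
Let $\s=((a_k,b_k))$ and $\s'=((a'_k,b'_k))$ be indexed streams of equal flow. Define their \emph{offsets} by
\[
\eta(\s,\s')=\max_i\,(\alpha'(i)-\alpha(i)),\qquad \theta(\s,\s')=\max_j\,(\beta'(j)-\beta(j)).
\]
Thus $\eta$ is the least $r$ with $a_k\le a'_{k+r}$ for all $k$, and $\theta$ is the least $r$ with $b_k\le b'_{k+r}$ for all $k$. The difference $\eta-\theta$ does not depend on the indexings.

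\begin{df}
A pair of streams $(\s,\s')$ is \emph{dominant} if $\s$ has larger flow than $\s'$, or if the flows are equal and $\theta(\s,\s')\le\eta(\s,\s')$.
\end{df}

Let $\la$ be a partition with at most $\min\{m,n\}$ rows. The set $CSST_{[m]}(\la)$ consists of the fillings of $\la$ by $1,\dots,m$ with strictly increasing columns. The set $\B_n(\la)$ consists of the fillings by integers such that
\begin{itemize}
\item[(1)] each column is strictly increasing, and its last and first entries differ by less than $n$;
\item[(2)] rows weakly increase across adjacent columns of equal length.
\end{itemize}

Given streams $\s^{(1)},\dots,\s^{(q)}$ of flows $\mu_1\ge\dots\ge\mu_q$, index them successively by the rule
\begin{equation}\label{eq:index}
\begin{cases}
a^{(t)}_0\le0<a^{(t)}_1&\text{if $t=1$ or $\mu_{t-1}>\mu_t$},\\
\eta(\s^{(t-1)},\s^{(t)})=0&\text{otherwise}.
\end{cases}
\end{equation}
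Define two tableaux $P_0$ and $Q$ with column lengths $\mu_1,\dots,\mu_q$. The $t$-th column of $P_0$ lists the rows of $\s^{(t)}$ between $1$ and $m$. The $t$-th column of $Q$ is $b^{(t)}_1,\dots,b^{(t)}_{\mu_t}$.

\begin{lem}\label{lem:tab}
This is a bijection from the finite sequences of streams whose consecutive pairs are dominant onto $\bigsqcup_\la CSST_{[m]}(\la)\times\B_n(\la)$.
\end{lem}
\begin{proof}
Giving $P_0$ amounts to giving the rows $a^{(t)}_k$, indexed by \eqref{eq:index}. Giving the columns $b^{(t)}_k$ then amounts to giving a filling $Q$ with property (1). If $\mu_{t-1}=\mu_t$, dominance reads $\theta\le0$, that is, $b^{(t-1)}_k\le b^{(t)}_k$ for all $k$. By periodicity this is (2).
\end{proof}

\subsection{Affine RSK correspondence}
Let $\kappa(A)=(P_0,Q)$ be the pair attached to the streams of $A$. This is the map of \cite[Section 3.5]{KL}. There, $\rho_t$ shifts the $t$-th column of $Q_0$ so that it lists the columns of the cells of $\s^{(t)}$ in rows $1,\dots,m$. The symmetrized offset vectors of $P_0$ then perform the re-indexing \eqref{eq:index}.

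\begin{thm}[{\cite[Theorem 3.10]{KL}}]\label{thm:1}
For all $m,n\ge1$, the map $\kappa$ is a well-defined bijection
\[
\M\longrightarrow\bigsqcup_\la CSST_{[m]}(\la)\times\B_n(\la),
\]
where $\la$ runs over the partitions with at most $\min\{m,n\}$ rows.
\end{thm}

The proof occupies Section \ref{sec:pf1}.

\section{Affine crystals}\label{sec:crystal}

We recall the signature rule (see \cite{HK}). In a word in $+$ and $-$, cancel adjacent pairs $+-$ as long as possible. The operator $\tf$ changes the leftmost surviving $+$ to $-$, and $\te$ changes the rightmost surviving $-$ to $+$. The result is ${\bf 0}$ if there is no such letter. These operators are mutually inverse where non-zero, and they preserve the number of cancelled pairs. A tensor product carries the concatenated word. An operator which changes a letter in a block of consecutive factors acts on that block as it would on the block alone. A map which commutes with $\te$ and $\tf$ still does so when applied to such a block.

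Let $m\ge2$ and $0\le i<m$. The $i$-th word of $A\in\M$ is the concatenation of the words
\[
A_j=-^{A(i+1,j)}\,+^{A(i,j)}\qquad(j\in\Z)
\]
in increasing order of $j$. Changing a sign moves the corresponding unit between rows $i$ and $i+1$ within its column, together with its $\tau$-translates. This defines the \emph{row operators} $\te_i,\tf_i$. For $n\ge2$, the \emph{column operators} $\te^t_j,\tf^t_j$ $(0\le j<n)$ are defined by transposition. We regard a stream as a $0$--$1$ matrix. Its $i$-th word is $+^x-^y$, where $x,y\in\{0,1\}$ count its cells in rows $i$ and $i+1$. The operators send streams to streams of the same flow or to ${\bf 0}$.

On a pair $(P_0,Q)$ the row operators act on $P_0$, and the column operators act on $Q$. The $j$-th word of a column of $Q$ is $+^x-^y$, where $x$ and $y$ count its entries congruent to $j$ and $j+1$ modulo $n$. Changing a sign raises or lowers the corresponding entry by one. A tableau is the tensor product of its columns from right to left. The rule for $P_0$ is the same, with entries reduced modulo $m$ and columns kept increasing. These are the operators of \cite[Section 4]{KL}.

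\begin{thm}[{\cite[Theorem 4.15]{KL}}]\label{thm:2}
The map $\kappa$ commutes with $\te_i,\tf_i$ for $1\le i<m$ and, if $n\ge2$, with $\te^t_j,\tf^t_j$ for $0\le j<n$. If $m\ge2$, the map $A\mapsto P_0$ also commutes with $\te_0,\tf_0$.
\end{thm}

This is proved in Section \ref{sec:pf2}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

\subsection{Reversing one step}
Let $B\in\M$, and let $\s=((a_k,b_k))$ be an indexed stream of flow $\ell$. Adjoin to $\supp B$ the \emph{cells at infinity} $(a_k,\infty)$ and $(\infty,b_k)$, and extend $\prec$ by the convention $\infty<\infty$. A \emph{backward numbering} of $(B,\s)$ is a monotone numbering $d^*$ of this larger set, of period $\ell$, such that $d^*(a_k,\infty)=d^*(\infty,b_k)=k$ and every cell has a tight successor. For $c\in\supp B$, monotonicity gives
\begin{equation}\label{eq:bd}
d^*(c)\le\alpha(\row c),\qquad d^*(c)\le\beta(\col c).
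\end{equation}
Equality holds in the first (resp.\ second) inequality exactly when $c$ has a tight successor in column $\infty$ (resp.\ row $\infty$).

Given the list \eqref{eq:L}, let $L_k^*$ be the list
\[
(\infty,j_1),\ (i_1,j_2),\ \dots,\ (i_{p-1},j_p),\ (i_p,\infty).
\]

\begin{lem}\label{lem:step}
The substitution $L_k\mapsto L^*_k$ is a bijection from the pairs $(A,d)$ with $A\ne\OO$ and $d$ proper onto the triples $(B,\s,d^*)$ with $d^*$ a backward numbering. Under it, $(B,\s)$ is the output of $(A,d)$.
\end{lem}
\begin{proof}
On a single level the substitution is a bijection from the non-empty finite antichains, with multiplicities, onto those having one cell in row $\infty$ and one in column $\infty$. Consider families with $\tau L_k=L_{k+\ell}$, and the conditions
\begin{itemize}
\item[(i)] for all $k$, each cell of $L_{k+1}$ is $\succ$ some cell of $L_k$;
\item[(ii)] for all $k$, each cell of $L^*_k$ is $\prec$ some cell of $L^*_{k+1}$.
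\end{itemize}
Under (i), a cell of $L_{k'}$ with $k'>k$ is $\succ$ some cell of the antichain $L_k$, so it cannot be equal to or $\prec$ a cell of $L_k$. Thus (i) says exactly that the $L_k$ are the levels of a pair $(A,d)$. In the same way, (ii) says that the $L^*_k$ are the levels of a triple $(B,\s,d^*)$. It remains to show that (i) and (ii) are equivalent.

Let $D_k$ be the set of finite cells which are $\prec$ some cell of $L^*_k$. Put $i_0=j_{p+1}=\infty$. Given $(i,j)$, let $r$ be maximal with $i<i_r$. Then $(i,j)\in D_k$ if and only if $j<j_{r+1}$, and $(i,j)\in U_k$ if and only if $j\ge j_{r+1}$. So $D_k=\Z^2\setminus U_k$. Now (i) says that $U_{k+1}\subset U_k+(1,1)$, and (ii) says that $D_k+(1,1)\subset D_{k+1}$; to see the latter for a cell at infinity, replace $\infty$ by a large integer. The two inclusions are equivalent by taking complements.
\end{proof}

A backward numbering is \emph{anchored} if a tight chain leads from every cell to a cell at infinity.

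\begin{lem}\label{lem:anchor}
If the width of $B$ is at most the flow $\ell$ of $\s$, then $(B,\s)$ has exactly one anchored backward numbering.
\end{lem}
\begin{proof}
By \eqref{eq:bd}, such a numbering must be given on $\supp B$ by
\[
d^*(c)=\min\big(\min\{\alpha(\row c'),\beta(\col c')\}-r\big),
\]
the outer minimum being over the chains in $\supp B$ with $r\ge0$ steps from $c$ to any $c'$. The minimum exists by Lemma \ref{lem:bound}, because $\alpha(\row c')$ and $\beta(\col c')$ are both $\ell\row(c')/m+O(1)$. The formula defines a monotone numbering of period $\ell$ satisfying \eqref{eq:bd}. An optimal chain is tight and continues by a tight step to infinity.
\end{proof}

\subsection{Walls}
Let $(A,d)$ and $(B,\s,d^*)$ correspond under Lemma \ref{lem:step}. For $c\in L^*_k$, let $\sigma(c)$ be the northeasternmost cell of $L^*_{k+1}$ whose row is greater than $\row c$. This is the rule for $\pi$ turned by $180^\circ$. As before, $\sigma(c)$ is the northeasternmost tight successor of $c$, Lemma \ref{lem:cycle} applies to $\sigma$, and
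\begin{equation}\label{eq:sigma}
\text{a $\sigma$-orbit which starts weakly northeast of a tight chain stays so.}
\end{equation}
The cells in row $\infty$ form a cycle of $\sigma$, and so do the cells in column $\infty$.

\begin{df}
A \emph{wall} is a cycle of $\sigma$ consisting of finite cells.
\end{df}

Walls can be detected from rows alone. Let $X_k$ be the set of rows of $L_k$, which is also the set of finite rows of $L^*_k$. A sequence $w_k\in X_k$ with $w_{k+\ell}=w_k+m$ is a \emph{row cycle} if
\[
w_{k+1}=\min\{x\in X_{k+1}:x>w_k\}\qquad(k\in\Z).
\]
By taking the northeasternmost cell of $L^*_k$ in row $w_k$, we identify the row cycles with the cycles of $\sigma$ outside row $\infty$. The cycle in column $\infty$ corresponds to $a_k=\min X_k$. So there is no wall if and only if $(a_k)$ is the only row cycle.

\begin{prop}\label{prop:A}
There is no wall if and only if $d=d^\sw_A$ up to a constant.
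\end{prop}
\begin{proof}
For a sequence $w_k\in X_k$ with $w_{k+\ell}=w_k+m$, put $S_w=\{c\in\supp A:\row c\ge w_{d(c)}\}$. For $c\in L_{k+1}$, the definition of $\pi$ shows that $\pi(c)\in S_w$ if and only if $\row c>w_k$. Hence
\[
w\text{ is a row cycle}\iff \pi^{-1}(S_w)=S_w.
\]
The set $S$ of Lemma \ref{lem:sw}(2) is $\tau$-invariant, is an initial segment on each level, and satisfies $\pi^{-1}(S)=S$. Since $\pi(c)$ depends only on the level and the row of $c$, it follows that $S=S_w$ for a row cycle $w$. If $w'$ is any row cycle, then $S_{w'}$ is stable under $\pi$, so it contains a cycle of $\pi$. It therefore contains the southwesternmost cycle $C^\sw$, and hence $S$. Thus $a_k\le w'_k\le w_k$ for all $k$.

So there is no wall exactly when $w_k=a_k$ for all $k$, that is, when $S=\supp A$. By \eqref{eq:min}, this means that $d=d^\sw_A$ up to a constant.
\end{proof}

\begin{prop}\label{prop:B}
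There is no wall if and only if $d^*$ is anchored and either $B=\OO$ or $(\s,\s(B))$ is dominant.
\end{prop}
\begin{proof}
If there is no wall, every $\sigma$-orbit reaches infinity by Lemma \ref{lem:cycle}. So we may assume throughout that $d^*$ is anchored. The width of $B$ is at most $\ell$, since $d^*$ is monotone of period $\ell$. If it is less than $\ell$, both conditions hold: a wall would be a stream of flow $\ell$ in $\supp B$, and the flow of $\s(B)$ is the width of $B$.

Suppose that $B$ has width $\ell$. Its southwest channel $C$ is $d^*$-tight. We show that each of the two conditions is equivalent to the following one:
\begin{equation}\label{eq:star}
\text{a $d^*$-tight chain leads from $C$ to column $\infty$.}
\end{equation}

If there is no wall, the $\sigma$-orbit of a cell of $C$ reaches infinity. By \eqref{eq:sigma} it avoids row $\infty$, so \eqref{eq:star} holds. Conversely, let $W$ be a wall. It is a channel of $B$. Each $c\in C$ is weakly southwest of some cell of $W$, so it is weakly southwest of the cell of $W$ on its own level; otherwise two distinct cells of $W$ would be comparable under $\lene$. By \eqref{eq:sigma}, a chain as in \eqref{eq:star} would force $W$ into column $\infty$, which is impossible.

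Next, normalize $d'=d^\sw_B$ to agree with $d^*$ on $C$, and index $\s'=\s(B)$ by $d'$. By \eqref{eq:ab},
\[
\eta(\s,\s')=\max_{c\,\in\,\supp B}\big(d'(c)-\alpha(\row c)\big).
\]
By \eqref{eq:min} and \eqref{eq:bd} we have $d'(c)\le d^*(c)\le\alpha(\row c)$. Both are equalities exactly when a tight chain leads from $C$ to $c$ and a tight step leads from $c$ to column $\infty$. So $\eta\le0$, with equality if and only if \eqref{eq:star} holds. Likewise $\theta\le0$, with equality if and only if a tight chain leads from $C$ to row $\infty$. As $d^*$ is anchored, $\max\{\eta,\theta\}=0$. Therefore $\theta\le\eta$ is equivalent to $\eta=0$, and so to \eqref{eq:star}.
\end{proof}

\begin{ex}
Let $m=n=1$, and let $A$ have ones on the diagonals $j=i$ and $j=i+1$. The numbering $d(i,j)=i$ is $d^\sw_A$. Here $L^*_k$ is $(\infty,k),(k,k+1),(k,\infty)$, and $\sigma$ sends the finite cell to column $\infty$. There is no wall, and $Q$ is the row $(1,2)$. The numbering $d(i,j)=j$ is also proper. For it $L^*_k$ is $(\infty,k),(k,k),(k-1,\infty)$, and the cells $(k,k)$ form a wall. This numbering would produce the row $(2,1)$, which is not in $\B_1((2))$.
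\end{ex}

\subsection{Completion of the proof}
Restrict Lemma \ref{lem:step} to the data without a wall, and forget a simultaneous shift of all indices. By Proposition \ref{prop:A}, what remains on one side is a non-zero matrix $A$. By Proposition \ref{prop:B} and Lemma \ref{lem:anchor}, what remains on the other side is a pair $(B,\s)$ such that $B=\OO$ or $(\s,\s(B))$ is dominant. So $A\mapsto(A^\flat,\s(A))$ is a bijection between these two sets.

By induction on $|A|$, the streams of $A$ determine $A$, and their consecutive pairs are dominant. By induction on its length, every sequence with this property occurs. Lemma \ref{lem:tab} now gives Theorem \ref{thm:1}.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

\subsection{Height functions}
Write $\bar u=\min\{u,1\}$. The \emph{height function} of a proper numbering $d$ of $A\ne\OO$ is
\[
h(c)=\max\{d(c'):c'\in\supp A,\ c'\le c\}=\max\{k:c\in U_k\}.
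\]
Properness means that $d(c)=h(c-(1,1))+1$ on $\supp A$. Hence
\begin{itemize}
\item[(h1)] $h\circ\tau=h+\ell$ for some $\ell\ge1$, and each set $\{h\ge k\}$ is bounded below for $\le$;
\item[(h2)] $h(i,j)=\max\{\,h(i-1,j),\ h(i,j-1),\ h(i-1,j-1)+\overline{A(i,j)}\,\}$.
\end{itemize}
Conversely, let $h:\Z^2\to\Z$ satisfy (h1) and (h2). Its restriction to $\supp A$ is monotone. For any cell $c$, choose a minimal $c'\le c$ with $h(c')=h(c)$. By (h2), $c'\in\supp A$ and $h(c'-(1,1))=h(c)-1$. Applying this also to $c'-(1,1)$, we see that the restriction is proper, with height function $h$.

Since $U_{k+1}\subset U_k+(1,1)$, the function $h$ grows by $0$ or $1$ at each unit step to the south or east. By \eqref{eq:ab} and \eqref{eq:Delta}, the output is given by
\begin{equation}\label{eq:out}
B=A-\Delta h,\qquad\alpha(i)=\lim_{j\to\infty}h(i,j),\qquad\beta(j)=\lim_{i\to\infty}h(i,j).
\end{equation}

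\begin{lem}\label{lem:least}
Fix $j_0$. Among the height functions of $A$ with $\beta(j_0)=0$, that of $d^\sw_A$ is pointwise smallest.
\end{lem}
\begin{proof}
Let $d$ be proper, and normalize $d^\sw_A$ to agree with $d$ on $C^\sw$. Then $d\ge d^\sw_A$ by \eqref{eq:min}, with equality at the southwesternmost cell of each level of $d$ by Lemma \ref{lem:sw}(2). The maximum for $\beta$ in \eqref{eq:ab} is attained at such a cell. So the two numberings have the same $\beta$, and the claim follows on subtracting $\beta(j_0)$ from both.
\end{proof}

\subsection{A local rule}
Let $m\ge2$, and fix $i$ and a height function $h$ of $A$, with output $(B,\s)$. Put
\[
T_j=+^{h(i,j)-h(i-1,j)}\,-^{h(i+1,j)-h(i,j)},\qquad t_j=h(i-1,j)-h(i-1,j-1).
\]
Write $t=t_j$ and
\[
T_{j-1}=+^x-^y,\qquad A_j=-^v+^u,\qquad B_j=-^{v'}+^{u'},\qquad T_j=+^{x'}-^{y'}.
\]
Then (h2) and $B=A-\Delta h$, at the cells $(i,j)$ and $(i+1,j)$, say precisely that
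\begin{equation}\label{eq:R}
\begin{aligned}
t+x'&=\max\{t,\,x,\,\bar u\},& u'&=u+x-x',\\
t+x'+y'&=\max\{t,\,x+y,\,\bar u,\,x+\bar v\},\qquad& v'&=v+y-y'.
\end{aligned}
\end{equation}
For any $t,x,y\in\{0,1\}$ and $u,v\ge0$, these formulas give $0\le x'\le\max\{x,\bar u\}$ and $0\le y'\le\max\{y,\bar v\}$. So they define a map
\[
R_t:\ (+^x-^y)\ot(-^v+^u)\longmapsto(-^{v'}+^{u'})\ot(+^{x'}-^{y'}).
\]

\begin{lem}\label{lem:R}
The map $R_t$ commutes with $\te$ and $\tf$, and applying $\te$ or $\tf$ to its argument does not change $x'+y'$.
\end{lem}
\begin{proof}
Let $W$ and $W'$ be the words of the argument and the image. They have the same letters, and each has at most one cancelling pair. The word $W$ has one exactly when $x=1$ and $y+v>0$, that is, when the second maximum in \eqref{eq:R} is $2$. Otherwise this maximum is $1$, unless $t=0$ and $W$ is empty. This proves the second assertion.

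The word $W'$ has a pair exactly when $y'=1$ and $u'+x'=u+x>0$. If $u+x>0$, the first maximum is $1$, so $y'=1$ if and only if the second is $2$. If $u+x=0$, neither word has a pair. Thus $W$ has a pair if and only if $W'$ does, and the same letters survive in both.

Finally, an element $(-^{v'}+^{u'})\ot(+^{x'}-^{y'})$ is determined by three data: $x'+y'$, its letters, and the presence of a pair. Indeed, if $x'+y'=1$, then $y'=1$ exactly when there is a pair or there is no $+$. For $g\in\{\te,\tf\}$, the elements $R_t(gW)$ and $gR_t(W)$ are both ${\bf 0}$ or agree in all three data.
\end{proof}

\begin{lem}\label{lem:move}
Let $g\in\{\te_i,\tf_i\}$. Then $gA\ne{\bf 0}$ if and only if $g(B\ot\s)\ne{\bf 0}$. In this case $gA$ has a height function $\widetilde h$ with output $g(B\ot\s)$ which equals $h$ outside the rows congruent to $i$ modulo $m$. The same holds for the column operators, with columns in place of rows.
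\end{lem}
\begin{proof}
Take $N$ so large that $A_j$ is empty for $|j|>N$, $T_j$ is empty for $j<-N$, and $h$ is constant along each of the rows $i-1,i,i+1$ for $j\ge N$. Then $B_j$ is empty for $|j|>N$, and $T_N$ is the word of $\s$ by \eqref{eq:out}. Applying $R_{t_j}$ for $j=-N,\dots,N$ in turn, we get
\[
\emptyset\ot A_{-N}\ot\dots\ot A_N\longmapsto B_{-N}\ot\dots\ot B_N\ot T_N .
\]
Every step commutes with $g$ by Lemma \ref{lem:R}, which proves the first assertion.

Now apply the same maps to $gA$. The result is the word of $g(B\ot\s)$, and by Lemma \ref{lem:R} each new word $\widetilde T_j$ has the same length as $T_j$. Let $\widetilde T_j$ be empty for $j<-N$ and equal to $\widetilde T_N$ for $j>N$. Define $\widetilde h(i,j)$ to be $h(i-1,j)$ plus the number of letters $+$ in $\widetilde T_j$. Extend it by periodicity to the rows congruent to $i$, and put $\widetilde h=h$ elsewhere. Since the lengths agree, $\widetilde h(i+1,j)-\widetilde h(i,j)$ is the number of letters $-$ in $\widetilde T_j$. So \eqref{eq:R} gives (h2) for $gA$ in the rows congruent to $i$ and $i+1$, and in the other rows (h2) is unaffected. Property (h1) persists because $|\widetilde h-h|\le1$. The output is $g(B\ot\s)$ by \eqref{eq:out}.

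The last assertion follows since (h1), (h2) and \eqref{eq:out} are symmetric under transposition.
\end{proof}

\begin{prop}\label{prop:Psi}
The map $A\mapsto A^\flat\ot\s(A)$ on non-zero matrices commutes with all row and column operators.
\end{prop}
\begin{proof}
Let $g$ be an operator with $gA\ne{\bf 0}$. Call a row (resp.\ column) \emph{fixed} if it is not congruent to the index of the row (resp.\ column) operator $g$. Choose $j_0$, taking it to be a fixed column if $g$ is a column operator. The construction of Lemma \ref{lem:move} then preserves $\beta(j_0)$, and we normalize all height functions by $\beta(j_0)=0$.

Let $h$ and $h'$ be the height functions of $d^\sw_A$ and $d^\sw_{gA}$. Lemma \ref{lem:move} turns $h$ into a height function $\widetilde h$ of $gA$. Applied to the inverse operator, it turns $h'$ into a height function $h''$ of $A$. On the fixed lines, Lemma \ref{lem:least} gives
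\[
h'\le\widetilde h=h\le h''=h',
\]
so $h'=\widetilde h$ there. For $c\in\supp(gA)$, one of $c$ and $c-(1,1)$ lies on a fixed line, and both functions grow by $1$ from $c-(1,1)$ to $c$. Hence $h'=\widetilde h$ on $\supp(gA)$, and the output of $d^\sw_{gA}$ is $g(A^\flat\ot\s(A))$.
\end{proof}

\subsection{Completion of the proof}
By Proposition \ref{prop:Psi} and induction on $|A|$, the map $A\mapsto\s^{(q)}\ot\dots\ot\s^{(1)}$ commutes with all row and column operators. The words of $\s^{(t)}$ for these two families are those of the $t$-th columns of $P_0$ and $Q$, respectively.

A column operator leaves the rows of all streams unchanged. So it preserves $P_0$ and the indexing \eqref{eq:index}, and it acts on $Q$ as required. A row operator, including $\te_0$ and $\tf_0$, acts on $P_0$ as required. It remains to show that $\tf_i$ preserves $Q$ for $1\le i<m$; the claim for $\te_i$ then follows by inversion. As $\tf_i$ leaves the columns of all streams unchanged, we need only check that it respects \eqref{eq:index}.

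The condition $a_0\le0<a_1$ is preserved because $i\not\equiv0\pmod m$. Let $\s=\s^{(t-1)}$ and $\s'=\s^{(t)}$ have equal flow. Their words occur consecutively as $(+^{x'}-^{y'})(+^x-^y)$. The function $\delta=\alpha'-\alpha$ has period $m$ and maximum $\eta(\s,\s')$. It can change only at arguments congruent to $i$, and
\[
\delta(i-1)=\delta(i)+x-x',\qquad\delta(i+1)=\delta(i)+y'-y .
\]
If $\tf_i$ acts on $\s$, then $(x,y)=(1,0)\ne(x',y')$. So $\delta(i)$ rises by one, to a value already taken at $i-1$ or $i+1$. If $\tf_i$ acts on $\s'$, then $(x',y')=(1,0)$ and $(x,y)\ne(0,1)$. So $\delta(i)$ falls from a value also taken at $i-1$ or $i+1$. In both cases the maximum is unchanged, and Theorem \ref{thm:2} follows.\qed

\end{document}
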